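\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\intd}{\,\mathsf{d}}
\newcommand{\entropy}{\mathsf{h}}
\newcommand{\Sh}{\mathsf{H}}
\newcommand{\press}{\mathsf{P}}
\newcommand{\foll}{\mathsf{F}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\bdry}{\mathcal{B}}
\newcommand{\past}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}

\title{Equilibrium states for intermediate beta transformations in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
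\maketitle

\begin{abstract}
We prove that the map $x \mapsto Ax+\alpha \bmod 1$ of the $d$-dimensional cube has at most one ergodic equilibrium state of positive entropy for each H\"older potential, provided $\|A^{-1}\|_\infty<1/2$ and no eigenvector of a power of $A$ is parallel to a face. Nothing is assumed about the pressure of the boundary. For almost every such $A$ we then decide whether all H\"older potentials have unique equilibrium states. When $d\ge2$ and $\alpha=0$ the answer is no for almost every such $A$ with positive entries.
\end{abstract}

\section{Introduction}

Let $T$ be a continuous self-map of a compact metric space and let $\phi$ be a continuous real function on that space. The \define{pressure} $\press(\phi)$ is the supremum of
\[
\entropy(\mu)+\int\phi\intd\mu
\]
over the invariant probability measures $\mu$, and a measure attaining it is an \define{equilibrium state}. The potential $\phi$ is \define{hyperbolic} if $\sup_\mu\int\phi\intd\mu<\press(\phi)$.

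This paper concerns equilibrium states for the maps
\begin{equation}\label{eq:modone}
F(x)=Ax+\alpha \bmod 1
\end{equation}
of $[0,1)^d$, where $\alpha\in[0,1)^d$ and $A$ is a real matrix whose eigenvalues all have modulus greater than $1$. For $d=1$ they include the intermediate beta transformations. Our main result holds for a larger class. A \define{polytopal map} with linear part $A$ consists of a bounded open convex polytope $Q\subset\R^d$, finitely many disjoint open convex polytopes $Q_a\subset Q$ whose closures cover $Q$, and branches $F_a(x)=Ax+b_a$ with $F_a(Q_a)\subset Q$. For \eqref{eq:modone} we take
\[
Q=(0,1)^d,\qquad F_a(x)=Ax+\alpha-a,\qquad Q_a=Q\cap F_a^{-1}(Q)
\]
with $a$ ranging over the points of $\Z^d$ for which $Q_a$ is not empty.

The closure of the set of itineraries through the pieces $Q_a$ is a subshift $\Sigma$, with shift map $\sigma$ and a H\"older coding map $\pi:\Sigma\to\overline Q$. We call the map \define{exact} if every cylinder of $\Sigma$ is sent onto $\Sigma$ by some power of $\sigma$. A \define{wall} is a hyperplane containing a facet of some $Q_a$. A hyperplane $\{\ell=c\}$ is \define{oblique} if the linear form $\ell$ vanishes on no complex eigenvector of any of $A,A^2,A^3,\dots$, and the map is \define{oblique} if all its walls are. Write $\bdry$ for the set of words whose closed cylinder in $\overline Q$ meets a wall. Its pressure $\press(\phi,\bdry)$ bounds the pressure of the discontinuity set.

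\begin{theorem}\label{thm:main}
Fix an exact oblique polytopal map and a H\"older continuous $\phi:\Sigma\to\R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item At most one ergodic equilibrium state of $\phi$ has positive entropy. Such a state has full support and its natural extension is Bernoulli.
\item If $\phi$ is hyperbolic then $\press(\phi,\bdry)<\press(\phi)$ and $\phi$ has a unique equilibrium state. That state has exponential decay of correlations and satisfies the central limit theorem for H\"older observables, and $t\mapsto\press(\phi+t\psi)$ is analytic near $0$ for every H\"older $\psi$.
\end{enumerate}
\end{theorem}

For \eqref{eq:modone} both hypotheses can be checked without reference to $\alpha$. Exactness follows from $\|A^{-1}\|_\infty<1/2$, which for the slope $\beta>1$ in dimension one reads $\beta>2$ (see Lemma~\ref{lem:full}). Obliqueness says that no eigenvector of a power of $A$ has a zero coordinate. It is automatic when $d=1$. When $d=2$ it says that no power of $A$ is triangular, so it holds for all matrices with positive entries and for multiplication by any complex number whose argument is not a rational multiple of $\pi$. It cannot be omitted, as we show in Section~\ref{sec:example}.

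We recall what was known. On the interval the discontinuity set is finite, and so measures of positive entropy lift to Hofbauer's Markov diagram \cite{Hof79,Kel89}. Uniqueness holds under the hypothesis $\sup\phi<\press(\phi)$ \cite{HK82,DKU90}. For $x\mapsto\beta x\bmod1$ it holds for all Lipschitz potentials by Walters \cite{Wal78} and for all H\"older potentials by Climenhaga and Thompson \cite{CT13}. Carapezza, L\'opez and Robertson \cite{CLR}, whose paper is our starting point, extended this to $x\mapsto\beta x+\alpha\bmod 1$ when $\beta>2$ and the orbit of $0$ stays away from $1$.

In higher dimensions the discontinuity set typically has positive entropy of its own. Buzzi treated measures of maximal entropy for \eqref{eq:modone} in \cite{Buz97}, and in \cite{Buz99} lifted measures whose entropy exceeds that of the boundary. The results for other potentials \cite{BPS01,BM02,BS03,Cli18} assume that the boundary, or a comparable set of words, has less than full pressure, and a hypothesis of this kind is still present in recent work \cite{BC24}. For \eqref{eq:modone} it follows from an entropy estimate when $\sup\phi-\inf\phi$ is small. Theorem~\ref{thm:main} shows that it follows from hyperbolicity alone, just as on the interval.

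The reason is that an oblique hyperplane is invisible to every measure of positive entropy, however small that entropy is.

\begin{theorem}\label{thm:slow}
Fix a polytopal map, an oblique hyperplane $H$ and an ergodic measure $\mu$ on $\Sigma$ with $\entropy(\mu)>0$. For almost every $\omega$ in the natural extension,
\begin{equation}\label{eq:slow}
\lim_{k\to\infty}\frac1k\log\dist(\pi(\sigma^{-k}\omega),H)=0.
\end{equation}
\end{theorem}

It remains to ask whether every H\"older potential is hyperbolic, as happens for beta transformations. For almost every matrix we give a complete answer. Say that an eigenvector is \define{positive} if its coordinates and its eigenvalue are all positive. Call $A$ \define{pinched} if it has a positive eigenvector, but none that belongs to an eigenvalue of least modulus. No $1\times1$ matrix is pinched. For $d\ge2$ every matrix with positive entries is pinched, by the Perron--Frobenius theorem. Write $\delta_0$ for the point mass at the constant sequence $\overline0$.

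\begin{theorem}\label{thm:dichotomy}
Fix $d\ge1$ and $\alpha\in[0,1)^d$. For Lebesgue almost every $A$ with $\|A^{-1}\|_\infty<1/2$ the following hold for the map \eqref{eq:modone}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose $\alpha=0$ and $A$ is pinched. Then $\delta_0$ is isolated among the ergodic measures, and every H\"older potential has at most one ergodic equilibrium state other than $\delta_0$. If $\psi:[0,1]^d\to\R$ is H\"older and attains its maximum only at the origin, then there is $0<t_c<\infty$ such that $t\psi\circ\pi$ is hyperbolic for $0\le t<t_c$, has exactly two ergodic equilibrium states for $t=t_c$, and has $\delta_0$ as its only equilibrium state for $t>t_c$.
\item In all other cases every H\"older potential is hyperbolic and has a unique equilibrium state.
\end{enumerate}
\end{theorem}

Thus the theorems of Walters and of Climenhaga and Thompson fail in every dimension above one, for almost all members of an open set of matrices, and already for a linear potential $-t(x_1+\dots+x_d)$. For the exceptional null set of matrices we make no claim about equilibrium states of zero entropy.

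Section~\ref{sec:prelim} collects the results we quote. In Section~\ref{sec:maps} we describe $\Sigma$ geometrically, prove Theorem~\ref{thm:slow} and pass to a countable graph. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:typical} the proof of Theorem~\ref{thm:dichotomy} and the example.

\section{Preliminaries}\label{sec:prelim}

The standard facts below can be found in \cite{Wal82}.

\subsection{Subshifts}

Let $\Sigma\subset D^\N$ be a subshift over a finite alphabet. Its language $\lang$ includes the empty word. For $\mathcal D\subset\lang$ we write $\mathcal D_n$ for the words of length $n$ in $\mathcal D$. We write $x_i^j$ for $x_i\cdots x_j$ and $[w]$ for the set of points of $\Sigma$ beginning with $w$.

An invariant measure $\mu$ is identified with its natural extension, a measure on two-sided sequences $\omega=(\omega_n)_{n\in\Z}$. Functions on $\Sigma$ are evaluated at $\omega_1\omega_2\cdots$. Let $\past_j$ be the $\sigma$-algebra generated by the $\omega_n$ with $n\le j$. With $\Sh$ denoting Shannon entropy,
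\begin{equation}\label{eq:cond}
\Sh(\omega_1^n\mid\past_0)=n\,\entropy(\mu).
\end{equation}

\subsection{Pressure}

For $w\in\lang_n$ let $\phi(w)$ be the maximum of $\sum_{j<n}\phi\circ\sigma^j$ on $[w]$. Put
\[
\Lambda_n(\phi,\mathcal D)=\sum_{w\in\mathcal D_n}e^{\phi(w)},\qquad
\press(\phi,\mathcal D)=\limsup_{n\to\infty}\frac1n\log\Lambda_n(\phi,\mathcal D).
\]
Then $\press(\phi,\lang)=\press(\phi)$. Entropy is upper semicontinuous, so equilibrium states exist, and their ergodic components are equilibrium states. Hence $\phi$ is hyperbolic if and only if none of its ergodic equilibrium states has zero entropy.

A word $aw\in\lang$ with $a\in D$ is a \define{left constraint} if there is $v$ with $wv\in\lang$ and $awv\notin\lang$.

\begin{theorem}[{\cite[Theorems 1.1, 1.4 and 1.6]{Cli18}}]\label{thm:cli}
Let $\Sigma$ be exact, let $\phi$ be H\"older, and suppose that the left constraints have pressure less than $\press(\phi)$. Then $\phi$ has a unique equilibrium state. For H\"older observables it has exponential decay of correlations up to a period and satisfies the central limit theorem. For H\"older $\psi$ the function $t\mapsto\press(\phi+t\psi)$ is analytic near $0$.
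\end{theorem}

\begin{theorem}[{\cite{BS03} and \cite[Section 3]{Sar11}}]\label{thm:bs}
Let $X$ be a topologically mixing one-sided countable Markov shift and $\Phi$ a bounded H\"older function on $X$ with $\sup_\nu(\entropy(\nu)+\int\Phi\intd\nu)<\infty$. At most one invariant probability $\nu$ attains the supremum. Such a $\nu$ is positive on cylinders and has a Bernoulli natural extension. For each state $e$ there is $c>0$ such that $\nu[\gamma\gamma']\ge c\,\nu[\gamma]\,\nu[\gamma']$ whenever $\gamma\gamma'$ is admissible and $\gamma$ ends in $e$.
\end{theorem}

\subsection{A zero--infinity law}

\begin{lemma}[\cite{Tan74}]\label{lem:tanny}
Let $\mu$ be ergodic and let $g$ be measurable with values in $[0,\infty]$. If $\limsup_k g(\sigma^{-k}\omega)/k<\infty$ almost surely then $g(\sigma^{-k}\omega)/k\to0$ almost surely.
\end{lemma}
\begin{proof}
The limsup is invariant, so it is less than a constant $C$. By recurrence $g$ is almost surely finite. Hence $G(\omega)=\sup_{k\ge0}(g(\sigma^{-k}\omega)-Ck)$ is finite, and $G\circ\sigma-G\ge-C$. The ergodic averages of $G\circ\sigma-G$ tend to $0$ in measure, so this function is integrable with mean zero. The ergodic theorem for $\sigma^{-1}$ gives $G(\sigma^{-k}\omega)/k\to0$, and $0\le g\le G$.
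\end{proof}

\section{Polytopal maps}\label{sec:maps}

\subsection{Geometric description}

Fix a polytopal map with pieces indexed by $D$. Choose a norm on $\R^d$ in which $\theta=\|A^{-1}\|<1$ and $Q$ has diameter at most $1$. For a word $w$ of length $n$ put $F_w=F_{w_n}\circ\dots\circ F_{w_1}$. Define $C(w)$ recursively by $C(\varnothing)=Q$ and $C(aw)=Q_a\cap F_a^{-1}C(w)$. The \define{follower set} of $w$ is $\foll(w)=F_wC(w)\subset Q$. These are open convex polytopes, $w\in\lang$ exactly when $C(w)$ is not empty, and
\begin{equation}\label{eq:foll}
\foll(wu)=F_u\big(\foll(w)\cap C(u)\big).
\end{equation}
The sets $C(w)$ with $w\in\lang_n$ are disjoint, their diameters are at most $\theta^n$, and their closures cover $\overline Q$. In particular $\Sigma$ has positive topological entropy. The point $\pi(x)$ is the intersection of the sets $\overline{C(x_1^n)}$, and $\pi(\sigma x)=F_{x_1}\pi(x)$. For a hyperplane $H$ put
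\[
\bdry(H)=\{w\in\lang:\overline{C(w)}\cap H\ne\varnothing\}
\]
so that $\bdry$ is the union of the sets $\bdry(H)$ over the finitely many walls. If \eqref{eq:slow} holds at $\omega$ then the diameter bound gives
\begin{equation}\label{eq:miss}
\omega_{-k+1}^0\notin\bdry(H)\quad\text{for all large }k.
\end{equation}

The next two lemmas are standard; compare \cite{Buz97}.

\begin{lemma}\label{lem:constraint}
If $a\in D$ and $aw\in\lang\setminus\bdry$ then $\foll(aw)=\foll(w)$. In particular every left constraint belongs to $\bdry$.
\end{lemma}
\begin{proof}
The convex set $F_a^{-1}C(w)$ meets $Q_a$. If it were not contained in $Q_a$ then $\overline{C(aw)}$ would meet $\partial Q_a$. So $C(aw)=F_a^{-1}C(w)$. The second claim follows from \eqref{eq:foll}.
\end{proof}

\begin{lemma}\label{lem:mult}
The number of $w\in\lang_n$ with $x\in\overline{C(w)}$ is $O(n^d)$, uniformly in $x$.
\end{lemma}
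\begin{proof}
Each $C(w)$ is cut out by inequalities on the forms $\ell A^k$, where $0\le k<n$ and $\ell$ defines a wall. The $O(n)$ hyperplanes $\{y:\ell A^k(y-x)=0\}$ divide $\R^d$ into $O(n^d)$ chambers. If $x\in\overline{C(w)}$ then $C(w)$ contains all points close to $x$ in one of these chambers. The sets $C(w)$ are disjoint.
\end{proof}

Call $w$ \define{full} if $\foll(w)=Q$. In that case $\foll(wv)=\foll(v)$ for all $v$. The following adapts the argument given for $\beta>2$ in \cite[Section 3.3]{CLR}.

\begin{lemma}\label{lem:full}
For the map \eqref{eq:modone} with $\|A^{-1}\|_\infty<1/2$, every non-empty open $U\subset Q$ contains $C(u)$ for some full word $u$. Consequently every word of $\lang$ is a prefix of a full word, and the map is exact.
\end{lemma}
\begin{proof}
Use the supremum norm. If $U$ contains an open cube of side $s$ then $AU+\alpha$ contains one of side $s/\theta$. An open interval of length $s/\theta$ has an open subinterval of length $\min\{1,s/2\theta\}$ containing no integer. So for some letter $a$ the set $F_a(U\cap Q_a)=F_a(U)\cap Q$ contains a cube of side $\min\{1,s/2\theta\}$. As $2\theta<1$, repetition gives a word $u$ with $F_u(U\cap C(u))=Q$. Then $u$ is full and $C(u)\subset U$. Taking $U=\foll(w)$ makes $wu$ full, so that $wux\in\Sigma$ for all $x\in\Sigma$.
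\end{proof}

\subsection{Slow recurrence}

Fix an ergodic measure $\mu$ of positive entropy and an oblique hyperplane $H=\{\ell=c\}$. Let $m_\omega$ be the conditional law of $\pi$ given $\past_0$, let $K_\omega$ be its support, and let $V(\omega)$ be the linear span of $K_\omega-K_\omega$. We first show that $V(\omega)$ is rarely close to parallel to $H$.

\begin{lemma}\label{lem:V}
Almost surely $V(\omega)\neq\{0\}$ and $V(\sigma\omega)=AV(\omega)$.
\end{lemma}
\begin{proof}
Conditioning further on $\omega_1$ shows that $K_{\sigma\omega}\subset F_{\omega_1}K_\omega$ almost surely. Thus $V(\sigma\omega)\subset AV(\omega)$. The dimension of $V$ does not increase along orbits, so it is almost surely constant and the inclusion is an equality. If the dimension were zero then $\pi$ would be $\past_0$ measurable. Lemma~\ref{lem:mult} would give $\Sh(\omega_1^n\mid\past_0)=O(\log n)$, contrary to \eqref{eq:cond}.
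\end{proof}

\begin{lemma}\label{lem:angle}
The function $\omega\mapsto\log\|\ell|_{V(\omega)}\|$ is integrable.
\end{lemma}
\begin{proof}
Let $R$ act as $\lambda/|\lambda|$ on the generalized eigenspace of $A$ for $\lambda$, and put $S=R^{-1}A$. These are commuting real matrices and the eigenvalues of $S$ are positive. The closure $G$ of $\{R^n:n\in\Z\}$ is a compact abelian Lie group.

For any subspace $V$ the sequence $S^nV$ converges in the Grassmannian to an $S$ invariant subspace $V_\infty$. This is seen from the Jordan form of the relevant exterior power of $S$, whose eigenvalues are also positive. Suppose $A^{n_i}V\to V$ for some $n_i\to\infty$. Passing to a subsequence with $R^{n_i}\to g$ gives $V=gV_\infty$, so $V$ is $S$ invariant. By Poincar\'e recurrence this applies to almost every $V(\omega)$. Therefore $V(\sigma\omega)=RV(\omega)$.

It follows that the law of $V(\omega)$ is $G$ invariant and, by ergodicity, carried by one $G$ orbit. So it is the law of $gV_0$, where $g$ is Haar distributed in $G$ and $V_0\ne\{0\}$ is $S$ invariant. Choose an eigenvector $v\in V_0$ of $S$. It suffices to show that $\log|\ell(gv)|$ is Haar integrable. On each coset of the identity component $G^0$ the function $\ell(gv)$ is a trigonometric polynomial, so we need only show that it does not vanish identically on a coset $G^0g_0$.

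Suppose it does, and let $W$ be the span of $G^0g_0v$. Then $W\subset\ker\ell$, the matrix $S$ acts on $W$ as a scalar, and $R^pW=W$ for $p=[G:G^0]$. Hence $A^pW=W$, and the complexification of $W$ contains an eigenvector of $A^p$. This contradicts obliqueness.
\end{proof}

The orbit now has many opportunities to choose a continuation that separates it from $H$. Repeated trials of this kind are familiar from estimates for the mass that fractal measures give to neighbourhoods of hyperplanes \cite{KLW04,DFSU18}.

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Write $f'$ for the linear part of an affine function $f:\R^d\to\R$. Since $K_\omega-K_\omega$ spans $V(\omega)$, there is $\delta>0$ depending on $\omega$ such that
\[
\max_{K_\omega}|f|\ge2\delta\,\|f'|_{V(\omega)}\|
\]
for all affine $f$. Choose $L\ge1$ with $\theta^L\le\delta$. Choose $\eta>0$ below all the non-zero values of $\mu(\omega_1^L=u\mid\past_0)$. The same $\delta,L,\eta$ work on some set $E\in\past_0$ of positive measure.

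The sets $\overline{C(u)}$ for which $u\in\lang_L$ has non-zero conditional probability cover $K_\omega$. One of them contains a point at which $|f|$ is largest on $K_\omega$, and its diameter is at most $\delta$. So for $\omega\in E$ and every affine $f$ there is $u\in\lang_L$ with
\begin{equation}\label{eq:trial}
\mu(\omega_1^L=u\mid\past_0)\ge\eta
\qquad\text{and}\qquad
|f|\ge\delta\,\|f'|_{V(\omega)}\|\ \text{ on }K_\omega\cap\overline{C(u)}.
\end{equation}
Let $u(\omega,f)$ be the first such word in some fixed order.

Now put $f=\ell-c$ and $f_j=f\circ F_{\omega_1^j}^{-1}$. The function $f_j$ is determined by $\past_j$ and $f(\pi\omega)=f_j(\pi\sigma^j\omega)$. Its linear part is $\ell A^{-j}$, so Lemma~\ref{lem:V} gives
\begin{equation}\label{eq:slope}
\|f_j'|_{V(\sigma^j\omega)}\|\ge\|A\|^{-j}\,\|\ell|_{V(\omega)}\|.
\end{equation}
Let $\tau_1$ be the least $j\ge0$ with $\sigma^j\omega\in E$, and let $\tau_{i+1}$ be the least $j\ge\tau_i+L$ with $\sigma^j\omega\in E$. These are stopping times. Say that trial $i$ succeeds if the $L$ letters following position $\tau_i$ spell $u(\sigma^{\tau_i}\omega,f_{\tau_i})$. This has probability at least $\eta$ given $\past_{\tau_i}$, and the outcome is known at time $\tau_{i+1}$. So the event $N_k$ that the first $k$ trials all fail has measure at most $(1-\eta)^k$. As $\pi\omega\in K_\omega\cap\overline{C(\omega_1^L)}$ almost surely, \eqref{eq:trial} and \eqref{eq:slope} give
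\begin{equation}\label{eq:success}
|f(\pi\omega)|\ge\delta\,\|A\|^{-\tau_k(\omega)}\,\|\ell|_{V(\omega)}\|
\end{equation}
for almost every $\omega\notin N_k$.

By the Borel--Cantelli lemma, almost surely $\sigma^{-k}\omega\notin N_k$ for all large $k$. Induction on $i$ gives $\tau_i(\sigma^{-k}\omega)\le k+\tau_i(\omega)$, and $\tau_k(\omega)=O(k)$ by the ergodic theorem. Lemma~\ref{lem:angle} gives $\log\|\ell|_{V(\sigma^{-k}\omega)}\|=o(k)$. Applying \eqref{eq:success} at $\sigma^{-k}\omega$ we obtain
\[
\limsup_{k\to\infty}-\frac1k\log|f(\pi\sigma^{-k}\omega)|<\infty .
\]
Lemma~\ref{lem:tanny} with $g=\max\{0,-\log|f\circ\pi|\}$ finishes the proof.
\end{proof}

\subsection{Graphical description}

We use a version $\Gamma$ of Hofbauer's diagram. Its vertices are the sets $\foll(w)$ with $w\in\lang$. There is an edge labeled $a$ from $U$ to $F_a(U\cap Q_a)$ whenever that set is not empty. By \eqref{eq:foll} a word $u$ labels a path starting at $U$ exactly when $C(u)$ meets $U$. Let $\Gamma_0$ be the subgraph on those vertices that can be reached from every vertex. It is strongly connected and no edge of $\Gamma$ leaves it. Let $X$ be the space of one-sided infinite paths in $\Gamma_0$, a countable Markov shift whose states are edges.

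Say that $\mu$ \define{lifts} if, almost surely, the sequence $\foll(\omega_{-k+1}^0)$ is eventually equal to a vertex $\foll(\omega^-)$ of $\Gamma_0$. The letters $\omega_1\omega_2\cdots$ then label a path from $\foll(\omega^-)$. This defines an equivariant map into $X$, and the image of $\mu$ is its \define{lift}. By \eqref{eq:miss} and Lemma~\ref{lem:constraint}, the sequence is eventually constant whenever \eqref{eq:slow} holds for every wall.

\begin{proposition}\label{prop:lift}
For an exact oblique map every ergodic measure of positive entropy lifts, and $X$ is non-empty and topologically mixing.
\end{proposition}
\begin{proof}
Such measures exist by the variational principle. Fix one. By Theorem~\ref{thm:slow} the vertex $\foll(\omega^-)$ of $\Gamma$ is defined almost surely. Given $w\in\lang$, use exactness to choose $N\ge1$ with $\sigma^{|w|+n}[w]=\Sigma$ for $n=N$ and $n=N+1$. For each $k$ and both values of $n$ there is $u\in\lang_n$ such that $C(\omega_{-k+1}^0)$ meets $\foll(wu)$.

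The facets of these finitely many polytopes $\foll(wu)$ lie in hyperplanes defined by forms $\ell A^{-j}$ with $\ell$ defining a wall. Such hyperplanes are oblique, because $A$ permutes the eigenvectors of each of its powers. By \eqref{eq:miss} the convex set $C(\omega_{-k+1}^0)$ misses them all once $k$ is large. It is then contained in $\foll(wu)$, and
\[
\foll(wu\,\omega_{-k+1}^0)=\foll(\omega_{-k+1}^0)=\foll(\omega^-).
\]
So almost surely every vertex is joined to $\foll(\omega^-)$ by paths of two consecutive lengths. Hence $\foll(\omega^-)$ lies in $\Gamma_0$, and $\Gamma_0$ is aperiodic.
\end{proof}

\begin{lemma}\label{lem:entropy}
The labeling map $X\to\Sigma$ preserves the entropy of every invariant probability $\nu$.
\end{lemma}
\begin{proof}
Fix a finite partition $\xi$ of the edges and a finite set $S$ of vertices. Let $\epsilon$ be the probability that a path starts outside $S$. A path is determined by its initial vertex and its labels. So, given its first $n$ labels, its $\xi$ name of length $n$ has conditional entropy at most $\log(|S|+1)+\epsilon n\log|\xi|$. As $\epsilon$ can be made arbitrarily small, $\entropy(\nu,\xi)$ is at most the entropy of the image measure. Take the supremum over $\xi$.
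\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix an exact oblique polytopal map and a H\"older potential $\phi$.

\subsection{Equilibrium states that lift}

\begin{proposition}\label{prop:unique}
At most one equilibrium state $\mu$ of $\phi$ lifts. Such a state is fully supported and Bernoulli, and it has positive entropy. Moreover there is a non-empty open $U\subset Q$ such that, on a set of positive measure,
\begin{equation}\label{eq:spread}
\mu(\omega_1^{|u|}=u\mid\past_0)>0\quad\text{for all }u\in\lang\text{ with }C(u)\subset U.
\end{equation}
\end{proposition}
\begin{proof}
Let $\Phi$ be $\phi$ composed with the labeling map. By Lemma~\ref{lem:entropy} every invariant probability $\nu$ on $X$ has $\entropy(\nu)+\int\Phi\intd\nu\le\press(\phi)$, with equality for the lift of $\mu$. Theorem~\ref{thm:bs} now gives uniqueness. By exactness every word labels a path in $\Gamma_0$, so $\mu$ has full support. Factors of Bernoulli systems are Bernoulli \cite{Orn70}. Hence $\mu$ is Bernoulli and, not being a point mass, has positive entropy.

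Fix an edge $e$ of $\Gamma_0$ and let $U$ be its terminal vertex. The edges of the lifted two-sided path at times $n\le0$ generate $\past_0$. On the event that the edge at time $0$ is $e$, the last statement of Theorem~\ref{thm:bs} and martingale convergence show that every finite path from $U$ has positive conditional probability. This is \eqref{eq:spread}.
\end{proof}

Propositions~\ref{prop:lift} and \ref{prop:unique} prove part (i) of Theorem~\ref{thm:main}.

\subsection{The pressure gap}

If a hyperplane carried full pressure then its images would supply information about the future that the past does not already contain. An entropy count shows this to be impossible.

\begin{proposition}\label{prop:gap}
Suppose that $\phi$ has a unique equilibrium state $\mu$ and that $\mu$ lifts. Then $\press(\phi,\bdry(H))<\press(\phi)$ for every hyperplane $H$.
\end{proposition}
\begin{proof}
The set $U$ in \eqref{eq:spread} contains a ball of some radius $2r$, and any hyperplane misses an open ball of radius $r$ inside it. Fix $L$ with $\theta^L<r$. For a hyperplane $H'$ put $E(H')=\lang_L\setminus\bdry(H')$. These sets form a finite family $\mathcal E$, and each contains a word $u$ with $C(u)\subset U$. Therefore
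\begin{equation}\label{eq:positive}
\int\min_{E\in\mathcal E}\mu(\omega_1^L\in E\mid\past_0)\intd\mu>0.
\end{equation}

Suppose that $\frac1n\log\Lambda_n(\phi,\bdry(H))\to\press(\phi)$ along a subsequence, to which we restrict $n$. Let $W$ be a random word of $\bdry(H)_n$, equal to $w$ with probability proportional to $e^{\phi(w)}$. Choose $x_w\in[w]$ attaining $\phi(w)$, and let $\mu_n$ be the expectation of $\frac1n\sum_{j<n}\delta_{\sigma^jx_W}$. Then
\[
\log\Lambda_n(\phi,\bdry(H))=\Sh(W)+n\int\phi\intd\mu_n.
\]
As in the proof of the variational principle \cite[Theorem 9.10]{Wal82}, every limit point of $\mu_n$ is an equilibrium state. So $\mu_n\to\mu$ and $\Sh(W)/n\to\entropy(\mu)$.

Fix $m\in\N$. Let $J$ be uniform on $\{m,\dots,n-L\}$ and independent of $W$, and put
\[
Y^-=W_{J-m+1}^J,\qquad Y^+=W_{J+1}^{J+L},\qquad Z=E(F_{W_1^J}H).
\]
The map $F_{W_1^J}$ sends $\overline{C(W)}$ into $\overline{C(Y^+)}$, so $Y^+\notin Z$. Both $Y^-$ and $Z$ are functions of $(J,W_1^J)$, so
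\[
\Sh(Y^+\mid Y^-,Z)\ge\frac1{n-L-m+1}\sum_{j=m}^{n-L}\big(\Sh(W_1^{j+L})-\Sh(W_1^j)\big)=L\,\entropy(\mu)+o(1).
\]
The triple $(Y^-,Y^+,Z)$ takes values in a finite set that does not depend on $n$. Pass to a limit of its laws, keeping the notation. Now $(Y^-,Y^+)$ has the $\mu$ law of $(\omega_{-m+1}^0,\omega_1^L)$, we still have $Y^+\notin Z$, and the conditional mutual information satisfies
\begin{equation}\label{eq:upper}
\mathsf I(Y^+;Z\mid Y^-)\le\Sh(\omega_1^L\mid\omega_{-m+1}^0)-L\,\entropy(\mu).
\end{equation}
This mutual information is the expected relative entropy of the law of $Y^+$ given $(Y^-,Z)$ with respect to its law given $Y^-$. A probability that vanishes on $E$ has relative entropy at least $-\log(1-q(E))\ge q(E)$ with respect to a probability $q$. Thus
\begin{equation}\label{eq:lower}
\mathsf I(Y^+;Z\mid Y^-)\ge\int\min_{E\in\mathcal E}\mu(\omega_1^L\in E\mid\omega_{-m+1}^0)\intd\mu.
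\end{equation}
As $m\to\infty$ the right side of \eqref{eq:upper} tends to $0$ by \eqref{eq:cond}, while that of \eqref{eq:lower} tends to the positive number \eqref{eq:positive}. This is a contradiction.
\end{proof}

To prove part (ii) of Theorem~\ref{thm:main}, let $\phi$ be hyperbolic. All its ergodic equilibrium states have positive entropy. So it has exactly one equilibrium state $\mu$, and $\mu$ lifts. Proposition~\ref{prop:gap} applied to each wall gives $\press(\phi,\bdry)<\press(\phi)$. By Lemma~\ref{lem:constraint} we may apply Theorem~\ref{thm:cli}. The period appearing there is trivial because $\mu$ is mixing. \qed

\section{Theorem~\ref{thm:dichotomy} and an example}\label{sec:typical}

From now on $F$ is the map \eqref{eq:modone}, the norm is the supremum norm and $\theta<1/2$. By Lemma~\ref{lem:full} the map is exact and $\Gamma_0=\Gamma$. The vector $\alpha$ is fixed. Note that a letter can equal $\alpha$ only when both are $0$.

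Almost every $A$ has the following properties, which we assume: the eigenvalues are simple, two of them share a modulus only if they are conjugate, the map is oblique, and
\begin{equation}\label{eq:generic}
\ell\,\Pi(a-\alpha)\ne0
\end{equation}
for every coordinate form $\ell$, eigenprojection $\Pi$ and $a\in\Z^d\setminus\{\alpha\}$. For the last two it is enough that
\[
\det(\ell,\ell A^p,\dots,\ell A^{(d-1)p})\ne0\qquad\text{and}\qquad\det(b,Ab,\dots,A^{d-1}b)\ne0
\]
for all $\ell$, all $p\in\N$ and all $b=a-\alpha\neq0$. None of these countably many polynomials in $A$ vanishes identically.

\subsection{A Diophantine condition}

For a word $w$ of length $N$ put $\pi_A(w)=\sum_{j=1}^NA^{-j}(w_j-\alpha)$. Since $F_w^{-1}(y)=\pi_A(w)+A^{-N}y$,
\begin{equation}\label{eq:approx}
\|x-\pi_A(w)\|\le\theta^N\quad\text{for all }x\in\overline{C(w)}.
\end{equation}
Given a non-empty $\mathcal W\subset D^m$ and a rational $0<\epsilon<1/2$, let $\mathcal Z(\mathcal W,\epsilon)$ consist of the words $w$ over $D$ that are concatenations of members of $\mathcal W$ and at most $\epsilon|w|$ single letters. There are countably many such collections. Choosing first the positions of the single letters, we see that the exponential growth rate of $\mathcal Z(\mathcal W,\epsilon)$ is at most
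\begin{equation}\label{eq:growth}
\tfrac1m\log|\mathcal W|+\epsilon\log|D|-\epsilon\log\epsilon-(1-\epsilon)\log(1-\epsilon).
\end{equation}

\begin{definition}
The matrix $A$ is \define{Diophantine} if there is $\kappa>0$ such that, in every collection $\mathcal Z(\mathcal W,\epsilon)$ of growth rate less than $\kappa$, all but finitely many words $w$ satisfy the following with $N=|w|$.
\begin{enumerate}[label=\textbf{D\arabic*}.,ref=\textbf{D\arabic*}]
\item\label{D1} If $w_j\ne\alpha$ for some $j\le\kappa N$ then every coordinate of $\pi_A(w)$ is further than $2^{-N}$ from $\{0,1\}$.
\item\label{D2} If $w_1\ne\alpha$ then $\|\Pi\,\pi_A(w)\|>2^{-N}$ for every eigenprojection $\Pi$.
\end{enumerate}
\end{definition}

We use a standard estimate of the kind that underlies transversality arguments for Bernoulli convolutions \cite{PSS00}.

\begin{lemma}\label{lem:series}
Given $M$ there are $C,\gamma>0$ with the following property. If $g(z)=\sum c_jz^j$ has $|c_0|\ge1/M$ and $|c_j|\le M(j+1)$ then, for all $\delta>0$, the set $\{|z|\le1/2:|g(z)|\le\delta\}$ is covered by at most $C$ discs of radius $C\delta^\gamma$.
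\end{lemma}
\begin{proof}
Jensen's formula bounds the number of zeros $z_i$ of $g$ in $|z|\le3/4$. The quotient $g/\prod(z-z_i)$ is bounded above on $|z|\le7/8$ by the maximum principle, is bounded below at $0$, and has no zeros in $|z|\le 3/4$. By Harnack's inequality it is bounded below on $|z|\le1/2$. All bounds depend only on $M$. So $|g(z)|\le\delta$ forces $\prod|z-z_i|=O(\delta)$.
\end{proof}

\begin{proposition}\label{prop:dioph}
Almost every $A$ with $\|A^{-1}\|_\infty<1/2$ is Diophantine.
\end{proposition}
\begin{proof}
The condition is Borel, and it weakens as $\kappa$ decreases. Near a matrix with simple spectrum, the eigenprojections and the eigenvalues of $A^{-1}$ (one from each conjugate pair) are smooth coordinates, and all the alphabets lie in one finite set. By Fubini's theorem we may fix eigenprojections satisfying \eqref{eq:generic} and all eigenvalues but one. That eigenvalue $\lambda$, with projection $\Pi$, ranges over a compact interval or square $J\subset\{r\le|z|\le1/2\}$ with $r>0$. It suffices to obtain \ref{D1}, and \ref{D2} for this $\Pi$, for almost every $\lambda\in J$. Constants below do not depend on $w$.

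Fix a coordinate form $\ell$ and a word $w$ of length $N$. Let $n$ be the first index with $w_n\ne\alpha$, and put
\[
g(\lambda)=\ell\,\Pi\,\pi_A(w)=\sum_{j=n}^N\lambda^j\,\ell\,\Pi(w_j-\alpha).
\]
If $n=1$ then Lemma~\ref{lem:series} applies to $g(\lambda)/\lambda$. So \ref{D2} fails on a set of measure $O(2^{-\gamma N})$.

For \ref{D1} take $\kappa$ with $r^\kappa\ge2^{-1/6}$ and suppose $n\le\kappa N$. We have
\[
g'(\lambda)=n\lambda^{n-1}\sum_{i=0}^{N-n}\Big(1+\frac in\Big)\ell\,\Pi(w_{n+i}-\alpha)\,\lambda^i
\]
and Lemma~\ref{lem:series} applies to the sum. Put $\eta=2^{-N/3}$. Then $|g'|<\eta$ only on a set of measure $O(2^{-\gamma N/6})$. For $c\in\{0,1\}$ the function $f(\lambda)=\ell\,\pi_A(w)-c$ differs by a constant from $g$ when $\lambda$ is real, and from $2\operatorname{Re}g$ otherwise. So $|\nabla f|\ge|g'|$, and the second derivatives of $f$ are uniformly bounded. Divide $J$ into intervals or squares whose side is comparable to a small constant times $\eta$. On one that contains a point with $|\nabla f|\ge\eta$, some partial derivative of $f$ has modulus at least $\eta/2$ throughout, so $|f|\le\eta^3$ on a proportion $O(\eta)$ of it. Hence \ref{D1} fails on a set of measure $O(2^{-\gamma N/6}+2^{-N/3})$.

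These bounds decay at an exponential rate that does not depend on $\kappa$. Take $\kappa$ below that rate and apply the Borel--Cantelli lemma to each collection $\mathcal Z(\mathcal W,\epsilon)$ of growth rate less than $\kappa$.
\end{proof}

Assume from now on that $A$ is Diophantine.

\begin{proposition}\label{prop:all}
Every ergodic measure $\mu$ on $\Sigma$ lifts, except possibly $\delta_0$ when $\alpha=0$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:lift} we may assume $\entropy(\mu)=0$. Take $\epsilon$ small. By the Shannon--McMillan--Breiman theorem there are $m$ and $\mathcal W\subset D^m$ with $\mu(\omega_1^m\in\mathcal W)>1-\epsilon/2$ and with \eqref{eq:growth} less than $\kappa$. Fix an integer $K\ge\max\{2,1/\kappa\}$, and put $N=Kk$ and $w=\omega_{-k+1}^{N-k}$.

Read $w$ from the left, removing a member of $\mathcal W$ when possible and a single letter otherwise. By the ergodic theorem in both directions, almost surely $w\in\mathcal Z(\mathcal W,\epsilon)$ for all large $k$. Since $\mu(\omega_0\ne\alpha)>0$, for large $k$ one of the first $k\le\kappa N$ letters of $w$ differs from $\alpha$. Now \ref{D1} and \eqref{eq:approx} give
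\[
\dist(\pi(\sigma^{-k}\omega),\partial Q)\ge2^{-Kk}-\theta^{Kk}\ge2^{-Kk-1}
\]
for all large $k$. By Lemma~\ref{lem:tanny} this distance is in fact $e^{-o(k)}$. On any wall some coordinate of $x$ or of $Ax+\alpha$ is a fixed integer, and $A\pi(\omega)+\alpha\equiv\pi(\sigma\omega)$ modulo $\Z^d$. So \eqref{eq:slow} holds for every wall, and $\mu$ lifts because $\Gamma_0=\Gamma$.
\end{proof}

Combine this with Proposition~\ref{prop:unique}. Leaving aside $\delta_0$ when $\alpha=0$, a H\"older potential has at most one ergodic equilibrium state, and that state has positive entropy. This proves Theorem~\ref{thm:dichotomy} for $\alpha\neq0$, and reduces the case $\alpha=0$ to the study of $\delta_0$.

\subsection{The corner}

Let $\alpha=0$. Then
\begin{equation}\label{eq:corner}
\foll(0^n)=\{x:A^{-k}x\in Q\text{ for }0\le k\le n\}.
\end{equation}

\begin{lemma}\label{lem:cone}
Suppose an $A$ invariant subspace $Y\subset\R^d$ contains $z\ne0$ such that $A^{-k}z$ has non-negative coordinates for all $k\ge0$. Then $Y$ contains a positive eigenvector.
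\end{lemma}
\begin{proof}
The vectors $z$ of this kind with coordinate sum $1$ form a compact convex set. It is preserved by $A^{-1}$ followed by normalization. Brouwer's theorem gives an eigenvector with positive eigenvalue and non-negative coordinates. By obliqueness no coordinate is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(ii)]
Suppose $A$ is not pinched. We must show that $\delta_0$ is not an equilibrium state of any H\"older $\phi$, and we may assume $\overline0\in\Sigma$. Normalize a point of each $\foll(0^n)$ and take a limit point. By Lemma~\ref{lem:cone} there is a positive eigenvector. Since $A$ is not pinched, there is a positive eigenvector $v\in Q$ whose eigenvalue $\beta$ has least modulus.

The matrices $\beta^kA^{-k}$ with $k\geq0$ are bounded and fix $v$. As $\theta<1$, it follows from \eqref{eq:corner} that some neighbourhood $U$ of $v$ lies in every $\foll(0^n)$. Lemma~\ref{lem:full} gives a full word $u$ with $C(u)\subset U$. By appending a full word that starts with a non-zero letter we may assume $u\ne0^{|u|}$. Every $0^nu$ is full, so all concatenations of the blocks $0^{|u|}$ and $u$ lie in $\lang$. If $w$ consists of $N$ blocks, $k$ of them equal to $u$, then evaluating at $w\overline0$ gives $\phi(w)\ge N|u|\phi(\overline0)-Ck$, with $C$ depending only on $\phi$ and $u$. Hence
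\[
\Lambda_{N|u|}(\phi,\lang)\ge e^{N|u|\phi(\overline0)}(1+e^{-C})^N
\]
and $\press(\phi)>\phi(\overline0)$.
\end{proof}

When $A$ is pinched, an orbit that lingers at the corner leaves it inside an exponentially thin set. It then needs a proportionate number of non-zero letters to recover.

\begin{proposition}\label{prop:isolated}
If $A$ is pinched then $\overline0\in\Sigma$, and there is $c>0$ such that $\mu(x_1\ne0)\ge c$ for every ergodic $\mu\ne\delta_0$.
\end{proposition}
\begin{proof}
A positive eigenvector in $Q$ lies in every $\foll(0^n)$, so $\overline0\in\Sigma$. Let $r$ be the spectral radius of $A^{-1}$. Split $\R^d=Y'\oplus Y''$ into invariant subspaces, with $Y'$ belonging to the eigenvalues of $A^{-1}$ of modulus $r$. Write $x=x'+x''$ accordingly. There are $C$ and $0<\rho<1$ such that
\[
\|A^{-k}x'\|\ge C^{-1}r^k\|x'\|\qquad\text{and}\qquad\|A^{-k}x''\|\le C(\rho r)^k
\]
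for all $x\in Q$ and $k\ge0$. The space $Y'$ contains no positive eigenvector. By Lemma~\ref{lem:cone} and compactness there are $M$ and $c_1>0$ such that, for each $z\in Y'$, one of $z,A^{-1}z,\dots,A^{-M}z$ has a coordinate at most $-c_1\|z\|$. Let $x\in\foll(0^n)$ with $n\ge M$, and take $z=A^{-(n-M)}x'$. The coordinates of $A^{-k}x$ are positive for $0\le k\le n$, so $c_1\|z\|\le C(\rho r)^{n-M}$. Therefore
\begin{equation}\label{eq:thin}
\|x'\|=O(\rho^n)\quad\text{for }x\in\foll(0^n).
\end{equation}

Choose $K\in\N$ with $\rho^K\le\theta$, and $\epsilon$ so that $\mathcal Z(\{0\},\epsilon)$ has growth rate less than $\kappa$. Suppose $0^{KN}w\in\lang$ with $|w|=N$ and $w_1\ne0$. There is a point in $\foll(0^{KN})\cap C(w)$. By \eqref{eq:approx} and \eqref{eq:thin} we get $\|\Pi\,\pi_A(w)\|=O(\theta^N)$ for an eigenprojection $\Pi$ belonging to $Y'$. For large $N$ this violates \ref{D2}, so $w\notin\mathcal Z(\{0\},\epsilon)$. That is, $w$ has at least $\epsilon N$ non-zero letters. After decreasing $\epsilon$ this holds for all $N\ge1$.

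A sequence in $\Sigma$ with infinitely many non-zero letters can be cut, from the left, into blocks $0^nw$ with $n\ge0$, $w_1\ne0$ and $|w|=\max\{1,\lfloor n/K\rfloor\}$. Such a block has length at most $(2K+1)|w|$ and contains at least $\epsilon|w|$ non-zero letters. The ergodic theorem gives the result with $c=\epsilon/(2K+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(i)]
Only the statement about $\psi$ remains. Assume $\psi(0)=0$ and put $\phi=\psi\circ\pi\le 0$. Since $x_1=A\pi(x)-\pi(\sigma x)$, if $x_1\ne0$ then one of $\pi(x)$ and $\pi(\sigma x)$ has norm at least $1/(1+\|A\|)$. So Proposition~\ref{prop:isolated} gives $c_2>0$ with
\begin{equation}\label{eq:jump}
\int\phi\intd\mu\le-c_2\quad\text{for every ergodic }\mu\ne\delta_0.
\end{equation}
The function $t\mapsto\press(t\phi)$ is continuous and non-negative. It is positive at $t=0$, and by \eqref{eq:jump} it vanishes for $t\ge\press(0)/c_2$. Let $t_c$ be its least positive zero.

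For $0\le t<t_c$ the potential $t\phi$ is hyperbolic, and its equilibrium state $\mu_t$ satisfies \eqref{eq:jump}. For $t>t_c$ and ergodic $\mu\ne\delta_0$ we have $\entropy(\mu)+t\int\phi\intd\mu<\press(t_c\phi)=0$, so $\delta_0$ is the only equilibrium state. At $t_c$ the measure $\delta_0$ is an equilibrium state. By upper semicontinuity of entropy, so is any limit point of $\mu_t$ as $t\nearrow t_c$. The integral of $\phi$ against that limit is at most $-c_2$, so it has an ergodic component other than $\delta_0$. Thus $t_c\phi$ has at least two ergodic equilibrium states, and we have seen that it has at most two.
\end{proof}

\subsection{An example}\label{sec:example}

We finish by showing that Theorem~\ref{thm:main} is false without obliqueness. Take a $2\times2$ matrix $A_0$ as in Theorem~\ref{thm:dichotomy}(i), with subshift $\Sigma_0$. Let $\phi_0$ be a H\"older potential on $\Sigma_0$ with two ergodic equilibrium states $\mu_1$ and $\mu_2$. Put $A=A_0\oplus(3)$ and $\alpha=0$. Then $\|A^{-1}\|_\infty<1/2$, so the map is exact, and $\Sigma=\Sigma_0\times\{0,1,2\}^\N$. The potential $\phi(x,y)=\phi_0(x)$ has pressure $\press(\phi_0)+\log3$ and is therefore hyperbolic. The products of $\mu_1$ and $\mu_2$ with the uniform Bernoulli measure are distinct ergodic equilibrium states of $\phi$, each with entropy at least $\log3$.

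\end{document}
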